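# A short proof of the asymptotic formula for intrinsic volumes of random inscribed polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky, Fodor and Hug determined the asymptotics of the expected intrinsic volumes of the convex hull of random points on the boundary of a convex body in which a ball rolls freely. We give a short proof that treats all intrinsic volumes at once. It uses no projections onto random subspaces, no localization estimates and no earlier result on random polytopes. Steiner's formula reduces the problem to the distance from a fixed point to the polytope. After rescaling, this is governed by the maximum of a random concave function, whose limit is read off from void probabilities. A one-variable identity then produces the elementary symmetric functions of the curvatures.

## 1. Introduction

Let $d\ge2$ and $m=d-1$. Let $K\subset\mathbb R^d$ be a convex body in which a ball of radius $r>0$ *rolls freely*: every boundary point of $K$ lies in a ball of radius $r$ contained in $K$. Let $\sigma$ be the surface measure on $\partial K$. The generalized principal curvatures $k_1,\dots,k_m$ exist $\sigma$-almost everywhere. Put
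$$H_l=\binom ml^{-1}e_l(k_1,\dots,k_m),\qquad 0\le l\le m,$$
where $e_l$ is the $l$th elementary symmetric polynomial. Write $\kappa_l$ for the volume of the unit ball $B^l$. The intrinsic volumes of a nonempty compact convex set $L$ are defined by Steiner's formula
$$\operatorname{vol}(L+sB^d)=\sum_{j=0}^d\kappa_{d-j}V_j(L)s^{d-j}.$$

**Theorem** (Böröczky, Fodor and Hug [4, Theorem 1.2]). *Let a ball roll freely in $K$, and let $\varrho$ be a positive continuous probability density on $\partial K$. Let $K_n$ be the convex hull of independent points $X_1,\dots,X_n$ with law $\mu=\varrho\sigma$. Then for $j=1,\dots,d$,*
$$\lim_{n\to\infty}n^{\frac2{d-1}}\bigl(V_j(K)-\mathbb EV_j(K_n)\bigr)=c^{(j,d)}\int_{\partial K}\varrho^{-\frac2{d-1}}H_{d-1}^{\frac1{d-1}}H_{d-j}\,d\sigma .\tag{1}$$
*The constant $c^{(j,d)}$ depends only on $j$ and $d$, and the right side is positive and finite.*

**Previous work.** Affentranger [1] treated uniform points on the sphere. Reitzner [12] proved (1) for $C^2$ boundaries of positive curvature. Schütt and Werner [15] treated the volume under weaker assumptions, for instance when a ball rolls freely in $K$ and $K$ rolls freely in a ball.

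The simplest proof of the full theorem that I know of is the original one in [4]. It projects onto random subspaces by Kubota's formula and reparametrizes caps by their probability. Two long lemmas [4, Lemmas 3.1 and 3.2] then localize the problem and compare $K$ with a ball. The proof concludes with Reitzner's theorem for the ball and an integral-geometric lemma from [5].

**What is new.** The contribution of this paper is a proof that needs none of those steps. It rests on three short lemmas.

1. Lemma 1 is an elementary tail bound, which also disposes of the points of zero Gauss curvature.
2. Lemma 2 is an exact identity for a Poisson process. It produces the factor $H_{d-j}$ and replaces the integral geometry.
3. Lemma 3 finds the local limit by convex duality and one void probability computation. It replaces localization and comparison with the ball.

The proof also covers all measurable densities that are bounded away from zero (Remark 1).

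Beyond basic measure theory and weak convergence, we use only Steiner's formula, Rademacher's theorem, the area formula and the following fact [13, Theorem 10.8]:

**(C)** If finite concave functions on $\mathbb R^m$ converge on a dense set to a finite concave function, then they converge to it uniformly on compact sets.

**Borrowed ideas.** The orthant argument in Lemma 1 goes back to Bárány and Larman [2]. The scheme of pointwise limits and dominated convergence is Schütt's [14]. Both are used in [4]. Formula (12) is Hadwiger's representation of the Wills functional [9]. That functional also appears in [3], where bounds for it are deduced from (1). Limits of rescaled support functions and parabolic Poisson limits of random polytopes appear in [7] and [6]. Using convexity to pass to the limit in random optimization problems is standard in statistics [11]. The computation in Lemma 2 is akin to the "switch relation" and to stationarity arguments for processes with parabolic drift [8, 10].

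## 2. Notation and geometry

Put $\varepsilon=n^{-1/m}$, $D=\operatorname{diam}K$ and $\varrho_0=\inf\varrho>0$. Constants $C$ depend only on $K$ and $\varrho_0$.

The outer unit normal $u(x)$ at $x\in\partial K$ is unique, and the rolling ball at $x$ has centre $x-ru(x)$. Let $u,u'$ be the normals at $x,x'$. Since $x-ru+ru'\in K$, we have $\langle x-ru+ru'-x',u'\rangle\le0$. Adding the symmetric inequality gives $r|u-u'|^2\le\langle x-x',u-u'\rangle$. So the Gauss map $u$ is $1/r$-Lipschitz.

**Coordinates at $x$.** Write $(z,h)$ for the point $x+z-hu(x)$, where $z\in u(x)^\perp\cong\mathbb R^m$. Then $K\subset\{h\ge0\}$. For $|z|<r$ put $f(z)=\min\{h:(z,h)\in K\}$. This is a convex $C^1$ function with $\nabla f(0)=0$, and its graph is a neighbourhood of $x$ in $\partial K$. The rolling ball gives
$$0\le f(z)\le |z|^2/r .\tag{2}$$

Call $x$ *regular* if $u$ is differentiable at $x$. By Rademacher's theorem, almost every point is regular. At a regular point, $du(x)$ is the Hessian of $f$ at $0$, and its eigenvalues are the curvatures $k_i\in[0,1/r]$. Taking the coordinate axes along its eigenvectors, we have
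$$2f(\varepsilon z)/\varepsilon^2\longrightarrow q(z):=\sum_{i=1}^mk_iz_i^2\qquad(\varepsilon\to0).\tag{3}$$

The map $(x,s)\mapsto x+su(x)$ is a locally Lipschitz bijection from $\partial K\times(0,\infty)$ onto $\mathbb R^d\setminus K$. By the area formula, for measurable $F\ge0$,
$$\int_{\mathbb R^d\setminus K}F(y)\,dy=\int_{\partial K}\int_0^\infty F(x+su(x))\prod_{i=1}^m(1+sk_i(x))\,ds\,d\sigma(x).\tag{4}$$

Since $u$ maps onto the unit sphere, the area formula also gives $\int H_m\,d\sigma>0$. All the $H_l$ are bounded, and they are positive wherever $H_m$ is. Hence the integral in (1) is positive and finite.

Our basic quantity is
$$\Delta_n(y)=\operatorname{dist}(y,K_n)^2-\operatorname{dist}(y,K)^2\ge0 .$$

## 3. A tail bound

We use the following observation twice.

**(O)** Suppose a finite set $A\subset\mathbb R^m$ meets each of the $2^m$ closed coordinate orthants. Then for every $v$ there is $w\in A$ with $\langle v,w\rangle\ge0$: take $w$ in an orthant containing $v$. By separation, $0\in\operatorname{conv}A$.

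**Lemma 1.** *For $x\in\partial K$ let $\xi_n(x)=\varepsilon^{-2}\operatorname{dist}(x,K_n)$. Then $\mathbb E\xi_n(x)^2\le C$ for all $x$ and $n$. If $x$ is regular and $H_m(x)=0$, then $\mathbb E\xi_n(x)\to0$.*

*Proof.* Let $t>0$. Suppose that for each orthant $O$ there is a sample point $(z,h)$ with $z\in O$ and $h\le t\varepsilon^2$. By (O), $K_n$ then contains a point $(0,h)$ with $0\le h\le t\varepsilon^2$, so $\xi_n(x)\le t$. Since $n\varepsilon^m=1$ and projection does not increase area,
$$\mathbb P(\xi_n(x)>t)\le\sum_O\exp\Bigl(-\varrho_0\operatorname{vol}\{z\in O:\ |\varepsilon z|<r,\ f(\varepsilon z)\le t\varepsilon^2\}\Bigr).\tag{5}$$

If $t\varepsilon^2>D$, the left side is zero. Otherwise, by (2) and $r\le D$, the set in (5) contains every $z\in O$ with $|z|<r\sqrt{t/D}$. In both cases
$$\mathbb P(\xi_n(x)>t)\le2^m\exp(-t^{m/2}/C),$$
which gives the moment bound.

Now let $x$ be regular with some $k_i=0$. By (3) and Fatou's lemma, the lower limit of each volume in (5) is at least $\operatorname{vol}\{z\in O:q(z)<2t\}=\infty$. So $\mathbb P(\xi_n(x)>t)\to0$ for every $t>0$. Integrate over $t$ and use dominated convergence. ∎

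For $y=x+su(x)$ with $s>0$, we have $\operatorname{dist}(y,K_n)\le s+\operatorname{dist}(x,K_n)$. Therefore
$$\Delta_n(y)\le(2s+D)\,\varepsilon^2\xi_n(x),\qquad \mathbb E\Delta_n(y)^2\le C(1+s)^2\varepsilon^4 .\tag{6}$$
Every $y\in K$ is a convex combination of two boundary points, and $\operatorname{dist}(\cdot,K_n)^2$ is convex. Therefore
$$\mathbb E\Delta_n(y)\le C\varepsilon^4\qquad(y\in K).\tag{7}$$

## 4. An identity for the Poisson process

Let $\eta$ be a Poisson process of intensity one in $\mathbb R^m$. For $b_1,\dots,b_m\ge1$ put
$$M(b_1,\dots,b_m)=\mathbb E\sup_{v\in\mathbb R^m}G(v),\qquad G(v)=\operatorname{dist}(v,\eta)^2-\sum_{i=1}^mb_iv_i^2 .$$

**Lemma 2.** *There are constants $\gamma_0,\dots,\gamma_m\in(0,\infty)$, depending only on $m$, such that for all $a_1,\dots,a_m\ge0$,*
$$M(1+a_1,\dots,1+a_m)\prod_{i=1}^m(1+a_i)=\sum_{l=0}^m\gamma_{m-l}\,e_l(a_1,\dots,a_m).$$

*Proof.* The function $G$ is concave, because
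$$G(v)=\min_{w\in\eta}\bigl(|w|^2-2\langle v,w\rangle\bigr)-\sum_i(b_i-1)v_i^2 .\tag{8}$$
Let $R$ be the least radius for which $\eta\cap RB^m$ meets every orthant. By (O), $G\le R^2$. Since $\mathbb P(R>t)\le2^m\exp(-2^{-m}\kappa_mt^m)$, the function $M$ is finite.

We claim that $M$ is an affine function of $1/b_1$ when $b_2,\dots,b_m$ are fixed. Consider
$$\psi(t)=\sup_{v:\,v_1=t}\Bigl(\operatorname{dist}(v,\eta)^2-\sum_{i\ge2}b_iv_i^2\Bigr),\qquad t\in\mathbb R .$$
This process does not involve $b_1$, and $0\le\psi(t)\le R^2+t^2$. It is stationary, because the law of $\eta$ is translation invariant. The function $\phi(t)=\psi(t)-b_1t^2$ is a partial supremum of $G$, so it is concave. In particular the right derivative $\psi'(t)$ exists. By stationarity it has the law of $\zeta:=\psi'(0)$.

Write $[a]_+=\max(a,0)$. Every finite concave function on $\mathbb R$ satisfies
$$\sup\phi=\phi(0)+\int_0^\infty[\phi'(t)]_+\,dt+\int_0^\infty[-\phi'(-t)]_+\,dt .$$
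Take expectations and use $\phi'(t)=\psi'(t)-2b_1t$. Tonelli's theorem gives
$$M=\mathbb E\psi(0)+\mathbb E\int_0^\infty\bigl([\zeta-2b_1t]_++[-\zeta-2b_1t]_+\bigr)dt=\mathbb E\psi(0)+\frac{\mathbb E\zeta^2}{4b_1}.$$
Both terms are nonnegative, and hence finite. This proves the claim.

The function $M$ is symmetric in its arguments. So $M=p(1/b_1,\dots,1/b_m)$ for a symmetric polynomial $p$ that is affine in each variable. Let $\gamma_k$ be the value of $p$ at a vertex of $[0,1]^m$ with exactly $k$ coordinates equal to $1$. Taking $v=0$ shows that $p\ge\mathbb E\operatorname{dist}(0,\eta)^2>0$ on $(0,1]^m$, so $\gamma_k>0$ by continuity. Interpolating linearly in each variable,
$$p(t_1,\dots,t_m)=\sum_{S\subset\{1,\dots,m\}}\gamma_{m-|S|}\prod_{i\in S}(1-t_i)\prod_{i\notin S}t_i .$$
Now put $t_i=1/(1+a_i)$, so that $1-t_i=a_it_i$. ∎

## 5. The local limit

**Lemma 3.** *If $x$ is regular and $s>0$, then*
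$$\varepsilon^{-2}\,\mathbb E\Delta_n(x+su(x))\longrightarrow s\,\varrho(x)^{-2/m}H_m(x)^{1/m}\,M(1+sk_1,\dots,1+sk_m).$$

*Proof.* If $H_m(x)=0$, this follows from (6) and Lemma 1. So assume that all $k_i>0$, and abbreviate $\Delta_n=\Delta_n(x+su(x))$.

**Step 1: duality.** In the coordinates at $x$, write $X_i=(\varepsilon Z_i,\varepsilon^2Y_i)$. Let $P_n$ be the convex hull of the rescaled points $(Z_i,Y_i)$. The point $x+su(x)$ has coordinates $(0,-s)$, so
$$\varepsilon^{-2}\Delta_n=\min_{(z,h)\in P_n}\bigl(|z|^2+2sh+\varepsilon^2h^2\bigr).$$
Let $T_n=\min_{(z,h)\in P_n}(2h+|z|^2/s)$, attained at $(z^*,h^*)$. Since $0\le h^*\le T_n/2$,
$$sT_n\le\varepsilon^{-2}\Delta_n\le sT_n+\varepsilon^2T_n^2/4 .\tag{9}$$

We claim that
$$T_n=\max_{v\in\mathbb R^m}\bigl(g_n(v)-s|v|^2\bigr),\qquad g_n(v):=\min_{i\le n}\bigl(2Y_i-2\langle v,Z_i\rangle\bigr).$$
Note that $g_n(v)$ is the minimum of $2h-2\langle v,z\rangle$ over $P_n$. So "$\ge$" follows from $|z|^2/s\ge-2\langle v,z\rangle-s|v|^2$. By the first-order condition, $(z^*,h^*)$ also minimizes the linear function $2h+2\langle z^*,z\rangle/s$ over $P_n$. This gives equality at $v=-z^*/s$.

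**Step 2: void probabilities.** Let $\Pi$ be a Poisson process in $\mathbb R^m$ of constant intensity $\varrho(x)$, and put
$$g(v)=\min_{z\in\Pi}\bigl(q(z)-2\langle v,z\rangle\bigr).$$
Since $q$ is positive definite, almost surely the minimum is attained for every $v$, and $g$ is finite and concave. We show that the finite-dimensional distributions of $g_n$ converge to those of $g$.

Fix $v^1,\dots,v^N\in\mathbb R^m$ and $t_1,\dots,t_N\in\mathbb R$, and let $\ell(z)=\max_\nu\,(t_\nu+2\langle v^\nu,z\rangle)$. The inequalities $g_n(v^\nu)>t_\nu$ all hold exactly when the sample misses
$$A_n=\{(\varepsilon z,\varepsilon^2h)\in\partial K:\ 2h\le\ell(z)\}.$$

Choose $c>0$ and $\delta\in(0,r)$ such that $f(z)\ge c|z|^2$ for $|z|\le\delta$, and put $\tau=\delta/D$. If $(z,h)\in K$, then $(\tau z,\tau h)\in K$ by convexity, so $\tau h\ge f(\tau z)\ge c\tau^2|z|^2$. Thus $h\ge c\tau|z|^2$ on all of $K$, and rescaling preserves this inequality.

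The pairs $(z,h)$ in the definition of $A_n$ therefore satisfy $2c\tau|z|^2\le2h\le\ell(z)$. They lie in a bounded set independent of $n$. So $A_n$ lies within distance $O(\varepsilon)$ of $x$, and for large $n$ it lies on the graph of $f$. By continuity of $\varrho$,
$$n\mu(A_n)=\varrho(x)\,n\sigma(A_n)+o(1).\tag{10}$$
Moreover, for a sufficiently large fixed ball $B$,
$$n\sigma(A_n)=\int_B\mathbf 1\{2f(\varepsilon z)/\varepsilon^2\le\ell(z)\}\sqrt{1+|\nabla f(\varepsilon z)|^2}\,dz\longrightarrow\operatorname{vol}\{q\le\ell\}.$$
Here we used (3), bounded convergence, and the fact that $\{q=\ell\}$ is a null set, being contained in finitely many quadrics. Consequently
$$\mathbb P\bigl(g_n(v^\nu)>t_\nu\ \forall\nu\bigr)=(1-\mu(A_n))^n\longrightarrow e^{-\varrho(x)\operatorname{vol}\{q\le\ell\}}=\mathbb P\bigl(g(v^\nu)>t_\nu\ \forall\nu\bigr).$$

**Step 3: passing to the maximum.** Let $\mathcal C$ be the set of concave functions $\mathbb R^m\to\mathbb R$ that tend to $-\infty$ at infinity. By restriction to $\mathbb Q^m$, regard it as a subspace of the metrizable product space $\mathbb R^{\mathbb Q^m}$. In a countable product, finite-dimensional convergence is convergence in distribution. So by Step 2, $g_n-s|\cdot|^2$ converges in distribution in $\mathcal C$ to $g-s|\cdot|^2$.

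The maximum is a continuous functional on $\mathcal C$. Indeed, let $F_n\to F$ in $\mathcal C$, and choose a ball centred at $0$ on whose boundary $F\le F(0)-1$. By (C), $F_n\to F$ uniformly on this ball. For large $n$ we thus have $F_n<F_n(0)$ on its boundary. By concavity, $F_n$ and $F$ attain their maxima in the ball, so $\max F_n\to\max F$.

By the continuous mapping theorem, $T_n$ converges in distribution to
$$T=\max_v\bigl(g(v)-s|v|^2\bigr).$$
By (9), $\varepsilon^{-2}\Delta_n$ converges in distribution to $sT$. This sequence is bounded in $L^2$ by (6), so $\varepsilon^{-2}\mathbb E\Delta_n\to s\,\mathbb ET$.

**Step 4: scaling.** Put $\theta=\varrho(x)^{-1/m}H_m(x)^{1/(2m)}$. The linear map $w\mapsto z$ given by $z_i=\theta w_i/\sqrt{k_i}$ has determinant $1/\varrho(x)$, so we may take $\Pi$ to be the image of $\eta$. Substituting $v_i=\theta\sqrt{k_i}\,\tilde v_i$ gives
$$q(z)-2\langle v,z\rangle-s|v|^2=\theta^2\Bigl(|w|^2-2\langle\tilde v,w\rangle-\sum_isk_i\tilde v_i^2\Bigr).$$
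By (8), $\mathbb ET=\theta^2M(1+sk_1,\dots,1+sk_m)$. ∎

## 6. Proof of the theorem

Fix $\beta>0$ and put $\lambda=\pi/\beta^2$. Since $\kappa_l=\pi^{l/2}/\Gamma(1+l/2)$,
$$\int_0^\infty2\lambda s\,e^{-\lambda s^2}s^l\,ds=\frac{\beta^l}{\kappa_l}.\tag{11}$$
Integrating Steiner's formula against $2\lambda s\,e^{-\lambda s^2}ds$ therefore gives
$$\sum_{j=0}^d\beta^{d-j}V_j(L)=\int_{\mathbb R^d}e^{-\lambda\operatorname{dist}(y,L)^2}\,dy .\tag{12}$$
Apply this to $K$ and to $K_n$, subtract, and take expectations. The terms with $j=0$ cancel, and we obtain
$$W_n(\beta):=\sum_{j=1}^d\beta^{d-j}\bigl(V_j(K)-\mathbb EV_j(K_n)\bigr)=\int_{\mathbb R^d}e^{-\lambda\operatorname{dist}(y,K)^2}\,\mathbb E\bigl(1-e^{-\lambda\Delta_n(y)}\bigr)\,dy .$$

For $t\ge0$ we have $t-t^2\le1-e^{-t}\le t$. By (7), the integral over $K$ is $O(\varepsilon^4)$. By (6), replacing $1-e^{-\lambda\Delta_n}$ with $\lambda\Delta_n$ outside $K$ changes the integral by $O(\varepsilon^4)$. So (4) yields
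$$\varepsilon^{-2}W_n(\beta)=\int_{\partial K}\int_0^\infty\lambda e^{-\lambda s^2}\,\varepsilon^{-2}\mathbb E\Delta_n(x+su(x))\prod_{i=1}^m(1+sk_i)\,ds\,d\sigma(x)+O(\varepsilon^2).$$

By (6), the integrand is at most $C\lambda e^{-\lambda s^2}(1+s)(1+s/r)^m$, which is integrable. By Lemmas 3 and 2, at every regular $x$ it converges to
$$\lambda s\,e^{-\lambda s^2}\,\varrho^{-2/m}H_m^{1/m}\sum_{l=0}^m\gamma_{m-l}\binom ml H_l\,s^l .$$
Dominated convergence and (11) give
$$\lim_{n\to\infty}n^{2/m}W_n(\beta)=\sum_{l=0}^m\beta^l\binom ml\frac{\gamma_{m-l}}{2\kappa_l}\int_{\partial K}\varrho^{-2/m}H_m^{1/m}H_l\,d\sigma .$$

This holds for every $\beta>0$. The $W_n$ are polynomials in $\beta$ of degree at most $m$, so pointwise convergence implies convergence of the coefficients. Comparing the coefficients of $\beta^{d-j}$ proves (1), with
$$c^{(j,d)}=\binom{d-1}{j-1}\frac{\gamma_{j-1}}{2\kappa_{d-j}}>0 .\qquad∎$$

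## 7. Remarks

**Remark 1 (measurable densities).** The theorem holds for every measurable probability density with $\inf\varrho>0$. Apart from this lower bound, continuity was used only in (10). Since $A_n$ lies within distance $O(\varepsilon)$ of $x$, equation (10) holds whenever $x$ is a Lebesgue point of $\varrho$ with respect to $\sigma$. Almost every point is one, so it suffices to add this condition to the definition of a regular point.

**Remark 2 (the constants).** Taking $K=B^d$ shows that our constants $c^{(j,d)}$ are those of [12] and [4]. Their closed form is not needed above; it can be read off from Affentranger's formula for the ball [1].

As a check, let $d=2$. In Lemma 2 we then have $\psi(t)=\operatorname{dist}(t,\eta)^2$, so $\mathbb E\psi(0)=1/2$ and $\zeta^2=4\psi(0)$. Hence $\gamma_0=1/2$ and $\gamma_1=1$. For uniform points on the unit circle, (1) gives the area deficit $4\pi^3n^{-2}$ and the perimeter deficit $2\pi^3n^{-2}$ to leading order. Both agree with the direct computation from the spacings of the points.

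## References

1. F. Affentranger, *The convex hull of random points with spherically symmetric distributions*, Rend. Sem. Mat. Univ. Politec. Torino 49 (1991), 359–383.
2. I. Bárány and D. G. Larman, *Convex bodies, economic cap coverings, random polytopes*, Mathematika 35 (1988), 274–291.
3. F. Besau, S. Hoehner and G. Kur, *Intrinsic and dual volume deviations of convex bodies and polytopes*, Int. Math. Res. Not. 2021, no. 22, 17456–17513.
4. K. J. Böröczky, F. Fodor and D. Hug, *Intrinsic volumes of random polytopes with vertices on the boundary of a convex body*, Trans. Amer. Math. Soc. 365 (2013), 785–809; arXiv:1103.4978.
5. K. J. Böröczky, L. M. Hoffmann and D. Hug, *Expectation of intrinsic volumes of random polytopes*, Period. Math. Hungar. 57 (2008), 143–164.
6. P. Calka, T. Schreiber and J. E. Yukich, *Brownian limits, local limits and variance asymptotics for convex hulls in the ball*, Ann. Probab. 41 (2013), 50–108.
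7. W. F. Eddy and J. D. Gale, *The convex hull of a spherically symmetric sample*, Adv. in Appl. Probab. 13 (1981), 751–763.
8. P. Groeneboom, *Vertices of the least concave majorant of Brownian motion with parabolic drift*, arXiv:1011.0028.
9. H. Hadwiger, *Das Wills'sche Funktional*, Monatsh. Math. 79 (1975), 213–221.
10. L. P. R. Pimentel, *On the location of the maximum of a continuous stochastic process*, arXiv:1207.4469.
11. D. Pollard, *Asymptotics for least absolute deviation regression estimators*, Econometric Theory 7 (1991), 186–199.
12. M. Reitzner, *Random points on the boundary of smooth convex bodies*, Trans. Amer. Math. Soc. 354 (2002), 2243–2278.
13. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
14. C. Schütt, *Random polytopes and affine surface area*, Math. Nachr. 170 (1994), 227–249.
15. C. Schütt and E. Werner, *Polytopes with vertices chosen randomly from the boundary of a convex body*, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1807, Springer, 2003, 241–422.
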